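\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{\normalsize\textbf{\MakeUppercase{Functional convergence of Berry's nodal measures: full tightness, H\"older norms and classes of domains}}}
\author{Claude}
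\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nodal length of Berry's random planar wave, and the number of phase singularities of its complex version, at high energy. We prove that the normalized partition functions, without discretization or truncation, converge to a Wiener sheet in the Skorohod space. This answers a question of Peccati and Vidotto (2020) and of Notarnicola, Peccati and Vidotto (2023). We then strengthen the convergence in two ways. For nodal lengths, it holds in the H\"older space of every exponent $\alpha<1/2$. For both models, it holds uniformly over convex sets and over domains with uniformly $C^{1,\beta}$ boundary, for every $\beta>0$. Both ranges of exponents are optimal. The proofs rest on moment bounds of all orders, which we obtain by applying Meyer's inequalities to finite jets of the field.\\
{\bf Keywords:} Functional Convergence; Gaussian Fields; Meyer's Inequalities; Nodal Sets; Random Waves; Tightness.\\
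{\bf AMS Classification:} 60G60, 60F17, 60H07.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model}

Let $b$ be the centered Gaussian field on $\R^2$ with covariance $\E[b(x)b(y)]=J_0(\|x-y\|)$, where $J_0$ is the Bessel function of order zero. It is real analytic and solves $\Delta b+b=0$. {\bf Berry's random wave} \cite{Be77,Be02} with parameter $E$ is
$$B_E(x):=b(Rx),\qquad R:=2\pi\sqrt E .$$
We assume throughout that $E\ge2$. Let $\widehat B_E(x)=\widehat b(Rx)$ be an independent copy of $B_E$. The {\bf nodal length} and the number of {\bf phase singularities} in a Borel set $A$ are
$$\mathscr L_E(A):=\mathcal H^1(B_E^{-1}(0)\cap A),\qquad \mathscr N_E(A):=\#\big(B_E^{-1}(0)\cap\widehat B_E^{-1}(0)\cap A\big).$$
To treat them together, we put $f=b$ if $k=1$ and $f=(b,\widehat b)$ if $k=2$, and define the {\bf nodal measure}
$$\mu(A):=\mathcal H^{2-k}(f^{-1}(0)\cap A).$$
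Thus $\mathscr L_E(A)=R^{-1}\mu(RA)$ for $k=1$, and $\mathscr N_E(A)=\mu(RA)$ for $k=2$.

\medskip
\noindent{\bf Some notation.} We write $|A|$ for Lebesgue measure and $\|\cdot\|_p$ for the norm of $L^p(\Prob)$, using outer expectations for suprema that may not be measurable. We set $\overline F=F-\E F$. The projection of $F$ on the $q$th {\bf Wiener chaos} of $f$ is $F[q]$, and $F[{\ge}m]:=\sum_{q\ge m}F[q]$. Positive constants $C,c$ may change from line to line. They may depend on fixed parameters such as $p,m,\alpha,\beta,\eps,M$, but never on $E$ or on the individual sets considered. The {\bf cells} are the squares $Q_z=z+[0,1)^2$, $z\in\Z^2$.

\subsection{Fluctuations of nodal sets}

Let $Z_E$ denote either of the normalized measures
$$\sqrt{\frac{512\pi}{\log E}}\,\big(\mathscr L_E-\E\mathscr L_E\big)\quad(k=1),\qquad \sqrt{\frac{32\pi}{11E\log E}}\,\big(\mathscr N_E-\E\mathscr N_E\big)\quad(k=2).$$
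In both cases $Z_E(A)=\overline\mu(RA)/\sigma_R$, where $\sigma_R$ is of exact order $R\sqrt{\log R}$. Let $W$ be a {\bf white noise} on $[0,1]^2$, so that $\E[W(A)W(A')]=|A\cap A'|$. We shall use the following known results.

\begin{Thm}\label{t:known}
\begin{enumerate}
\item[\bf 1.] {\rm (See \cite[Sections 3 and 4]{NPR19})} For every bounded Borel set $A$, one has $\mu(A)\in L^2(\Prob)$ and $\E\mu(A)=c_k|A|$, where $c_1=1/\sqrt8$ and $c_2=1/(4\pi)$. The odd chaotic projections of $\mu(A)$ vanish, and
\begin{equation}\label{e:chaos}
\mu(A)[2]=\int_A\operatorname{div}{\bf v}\,dx,\qquad \mu(A)[4]=\int_A h(f,\nabla f)\,dx,
\end{equation}
where ${\bf v}:=\frac{c_k}{2}\sum_{i\le k}f_i\nabla f_i$ and $h$ is a polynomial of degree four.
\item[\bf 2.] {\rm (See \cite[Theorem 3.2]{PV20})} Let $\mathscr A$ be the class of simply connected compact subsets of $[0,1]^2$ with non-empty interior and piecewise $C^1$ boundary. As $E\to\infty$, the finite-dimensional distributions of $(Z_E(A))_{A\in\mathscr A}$ converge to those of $W$.
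\end{enumerate}
\end{Thm}

In \cite{NPR19}, Point 1 is stated for smooth convex bodies. It extends to bounded Borel sets because both sides of each identity are $L^2(\Prob)$-valued measures that vanish on null sets and agree on discs. We use \eqref{e:chaos} to define $Z_E[2]$, $Z_E[4]$ and $Z_E[{\ge}6]=Z_E-Z_E[2]-Z_E[4]$ on all Borel sets simultaneously.

For ${\bf t}=(t_1,t_2)\in[0,1]^2$, we denote $Z_E([0,t_1]\times[0,t_2])$ by $X_E({\bf t})$ if $k=1$ and by $Y_E({\bf t})$ if $k=2$. These fields take values in the {\bf Skorohod space} ${\bf D}_2$ of \cite{Ne71}. Their finite-dimensional distributions converge to those of the standard {\bf Wiener sheet} $\W$.

\subsection{The main questions}

The following problems were posed in \cite[Section 3]{PV20}. For $X_E$, the first is the central question of \cite{NPV23}.

\medskip
\noindent{\bf Question A.} {\it Do $X_E$ and $Y_E$ converge in distribution to $\W$ in ${\bf D}_2$?}

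\smallskip
\noindent{\bf Question B.} {\it Does the set-indexed convergence in Theorem \ref{t:known} hold in a functional sense?}

\medskip
Peccati and Vidotto \cite{PV20} proved that $X_E[4]$ and $Y_E[4]$ converge to $\W$. Notarnicola, Peccati and Vidotto \cite{NPV23} showed that $X_E[2]$ tends to zero uniformly. This reduces Question A to a uniform estimate on $X_E[{\ge}6]$, which is Point (III) of their Strategy S. They obtained functional convergence for two modifications of $X_E$: its restriction to a grid of mesh $2^{-K}$ with $K=o((\log E)^{1/10})$, and its truncation to chaoses of order at most $2\log_5\log E$.

More recently, Gass and Peccati \cite{GP25} proved convergence to the Wiener sheet for nodal measures of stationary fields with non-degenerate jets and square-integrable decay of correlations. Berry's wave satisfies neither assumption, and they record its case as open. We know of no later solution.

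We answer Question A affirmatively. For Question B, we find the boundary regularity at which uniform convergence breaks down.

\section{Main results}

\subsection{Convergence to the Wiener sheet}

\begin{Thm}\label{t:A}
As $E\to\infty$, both $X_E$ and $Y_E$ converge in distribution to $\W$ in ${\bf D}_2$. Moreover, for every $p\ge1$,
$$\Big\|\sup_{\bf t}|X_E({\bf t})|\Big\|_p\le C,\qquad \Big\|\sup_{\bf t}\big|X_E[{\ge}6]({\bf t})\big|\Big\|_p\le\frac{C}{\sqrt{\log E}},$$
and the same bounds hold for $Y_E$.
\end{Thm}

The field $Y_E$ has jumps, but for $X_E$ the topology can be strengthened. Put $[g]_\alpha=\sup_{{\bf s}\ne{\bf t}}|g({\bf s})-g({\bf t})|/\|{\bf s}-{\bf t}\|^\alpha$. Let ${\bf C}^\alpha$ be the closure of the smooth functions on $[0,1]^2$ for the norm $\sup|g|+[g]_\alpha$.

\begin{Thm}[H\"older convergence]\label{t:H}
For every $\alpha\in(0,1/2)$, one has $\sup_{E\ge2}\E[X_E]_\alpha<\infty$, and $X_E$ converges in distribution to $\W$ in ${\bf C}^\alpha$. On the other hand, $[X_E]_{1/2}\to\infty$ in probability.
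\end{Thm}

The next statement follows from Theorem \ref{t:A} by the continuous mapping theorem and uniform integrability. The explicit law is the one computed in \cite{PP73}, and $\Phi$ is the standard Gaussian distribution function.

\begin{Cor}
The variable $\sup_{\bf t}|X_E({\bf t})|$ converges to $\sup_{\bf t}|\W({\bf t})|$ in distribution and with all its moments. For $u\ge0$,
$$\Prob\Big\{\sup_{{\bf t}\in\partial[0,1]^2}X_E({\bf t})\le u\Big\}\longrightarrow1-3\Phi(-u)+e^{4u^2}\Phi(-3u).$$
The same holds for $Y_E$.
\end{Cor}

\subsection{Uniform convergence over classes of domains}

\begin{Def}\label{d:class}
Let $\beta\in[0,1]$ and $M\ge4$. An arc is {\bf $(\beta,M)$-regular} if, in some orthonormal frame, it is the graph of a $1$-Lipschitz function $g:[a,a']\to\R$ such that
$$\int_a^{a'-s}|g'(t+s)-g'(t)|\,dt\le Ms^\beta,\qquad0<s<a'-a.$$
The class $\DD(\beta,M)$ consists of the compact subsets of $[0,1]^2$ bounded by a Jordan curve made of at most $M$ such arcs.
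\end{Def}

Each $\DD(\beta,M)$ contains all convex bodies of $[0,1]^2$. Indeed, cutting the boundary at support points in the directions $(\pm1,\pm1)$ gives at most four graphs with $g'$ monotone and $|g'|\le1$. For $M$ large, $\DD(\beta,M)$ also contains any given family of Jordan domains in $[0,1]^2$ with piecewise $C^{1,\beta}$ boundaries, provided the lengths, the numbers of pieces and the H\"older constants of the unit tangents are bounded.

Let $\ell^\infty(\DD)$ be the space of bounded functions on a class $\DD$, with the supremum norm. Weak convergence in this space is understood as in \cite[Section 1.3]{VW96}.

\begin{Thm}[Convergence to white noise]\label{t:B}
Let $M\ge4$, $\beta\in(0,1]$ and $\DD=\DD(\beta,M)$.
\begin{enumerate}
\item[\bf 1.] For every $p\ge1$, one has $\big\|\sup_{A\in\DD}|Z_E(A)|\big\|_p\le C$ and
$$\Big\|\sup_{A\in\DD}\big|Z_E[2](A)\big|\Big\|_p+\Big\|\sup_{A\in\DD}\big|Z_E[{\ge}6](A)\big|\Big\|_p\le\frac C{\sqrt{\log E}}.$$
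\item[\bf 2.] The white noise $W$ has a version that is a tight Borel random element of $\ell^\infty(\DD)$, and $Z_E$ converges weakly to it as $E\to\infty$.
\item[\bf 3.] The condition $\beta>0$ is necessary: the supremum of $|Z_E(A)|$ over the polygons $A\in\DD(0,4)$ tends to infinity in probability.
\end{enumerate}
\end{Thm}

In particular, the convergence is uniform over all convex bodies, and it is not uniform over the whole class $\mathscr A$.

\subsection{Moment estimates}

\begin{Thm}\label{t:M}
For every $p\ge2$ and every bounded convex Borel set $K\subset\R^2$,
\begin{equation}\label{e:M}
\|\overline\mu(K)\|_p\le C\sqrt{(1+\diam K+|K|)\log(2+\diam K)}.
\end{equation}
In particular, $\|Z_E(K)\|_p\le C(|K|+E^{-1/2})^{1/2}$ if $K\subset[0,1]^2$.
\end{Thm}

\begin{Rem}[Method and sources]
\begin{itemize}
\item[(a)] The use of Meyer's inequalities to prove tightness is due to Nourdin and Nualart \cite{NN20}, and Lemma \ref{l:meyer}-(a) is a form of their argument. It does not apply directly here. The nodal density $\delta_0(b)\|\nabla b\|$ is not a function. After integration over a cell it becomes one, but by analyticity the values of $b$ in any cell span the whole Gaussian space.

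Our main observation is that jets of order $n$ decorrelate with a loss that is only polynomial in $n$, while they determine the nodal measure of a cell up to an exponentially small error.
\item[(b)] Approximation by conditional expectations goes back to Ibragimov \cite{Ib62}. Appendix \ref{a:local} uses stability of transversal zeros, as in \cite{NS16}, and low-degree approximation, in the spirit of \cite{DL22}. We prove the finiteness of local moments directly, since the general theorem of \cite{GS24} does not cover Berry's wave; see \cite{Pr20} for earlier tail bounds on nodal lengths. For empirical measures, the uniform CLT over planar convex sets is due to Bolthausen \cite{Bo78}.
\item[(c)] The rate in Theorem \ref{t:B}-{\bf 1} concerns the reduction to the fourth chaos. We do not prove a rate for the Gaussian approximation itself.
\end{itemize}
\end{Rem}

\section{Proof of the main results}

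\subsection{Sums of quasi-local functionals}

Let $\mathfrak H\subset L^2(\Prob)$ be the Gaussian Hilbert space spanned by $f$. For closed subspaces $V,V'\subset\mathfrak H$, let $\rho(V,V')$ be the supremum of $\E[\xi\xi']$ over unit vectors $\xi\in V$, $\xi'\in V'$. A random variable is {\bf even} if it is invariant under $f\mapsto-f$. For square-integrable variables, this means that the odd chaotic projections vanish.

Let $D$ be the Malliavin derivative and $L$ the Ornstein--Uhlenbeck generator. We use two theorems of Meyer, valid for $1<p<\infty$ \cite[Theorems 1.5.1 and 1.4.2]{Nu06}.
\begin{itemize}
\item For polynomial functionals $G$, one has $\|D^mG\|_{L^p(\Prob;\mathfrak H^{\otimes m})}\le C\|(-L)^{m/2}G\|_p$.
\item The operator $G\mapsto\sum_q\phi(q)G[q]$ is bounded on $L^p(\Prob)$ if, for large $q$, $\phi(q)$ is a convergent power series in $1/q$. In particular, $G\mapsto G[{\ge}m]$ is bounded.
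\end{itemize}

\begin{Lem}\label{l:meyer}
Let $m\ge2$ and $p\ge2$. Let $(V_z)_{z\in S}$ be a finite family of closed subspaces of $\mathfrak H$, and let $\kappa\ge1$ satisfy $\sum_{z'\in S}\rho(V_z,V_{z'})^m\le\kappa$ for all $z\in S$. Let $F_z\in L^p(\Prob)$ be $\sigma(V_z)$-measurable. The following hold with $C=C(p,m)$.
\begin{enumerate}
\item[\rm(a)] $\big\|\sum_zF_z[{\ge}m]\big\|_p^2\le C\kappa\sum_z\|F_z\|_p^2$.
\item[\rm(b)] If $m=2$, the $F_z$ are even and $p$ is a power of $2$, then
$$\Big\|\sum_z\overline{F_z}\Big\|_p\le C\kappa\,\big(N_2(F)+N_p(F)\big),\qquad\text{where }N_q(F):=\Big(\sum_z\|F_z\|_q^q\Big)^{1/q}.$$
\end{enumerate}
\end{Lem}

\begin{proof}
Define
$$TF:=D^m\sum_{q\ge m}\big(q(q-1)\cdots(q-m+1)\big)^{-1/2}F[q].$$
Then $\E\langle TF,TG\rangle_{\mathfrak H^{\otimes m}}=\E\big[F[{\ge}m]\,G\big]$ for $F,G\in L^2(\Prob)$. Meyer's theorems, with $\phi(q)=\one_{q\ge m}\prod_{j<m}(1-j/q)^{-1/2}$, show that $T$ is bounded from $L^r(\Prob)$ to $L^r(\Prob;\mathfrak H^{\otimes m})$ for every $1<r<\infty$. Apply this to $G$ with $r=p/(p-1)$. By duality,
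$$\|F[{\ge}m]\|_p\le C\|TF\|_{L^p(\Prob;\mathfrak H^{\otimes m})}.$$

The variable $TF_z$ is $\sigma(V_z)$-measurable and takes values in $V_z^{\otimes m}$. Put $G_z=\|TF_z\|^2_{\mathfrak H^{\otimes m}}$. Since the norm of a tensor power of an operator is the power of its norm, almost surely
$$\Big\|\sum_zTF_z\Big\|^2_{\mathfrak H^{\otimes m}}\le\sum_{z,z'}\rho(V_z,V_{z'})^m\sqrt{G_zG_{z'}}\le\kappa\sum_zG_z.$$
Therefore
\begin{equation}\label{e:square}
\Big\|\sum_zF_z[{\ge}m]\Big\|_p^2\le C\kappa\Big\|\sum_zG_z\Big\|_{p/2},\qquad\|G_z\|_{q/2}\le C\|F_z\|_q^2\quad(2\le q\le p).
\end{equation}
The triangle inequality gives (a).

For (b), note that $\overline{F_z}=F_z[{\ge}2]$, so the case $p=2$ follows from (a). Let $p\ge4$ and assume the result for $p/2$. The $G_z$ are even and $\sigma(V_z)$-measurable, so
$$\Big\|\sum_zG_z\Big\|_{p/2}\le\sum_z\E G_z+C\kappa\big(N_2(G)+N_{p/2}(G)\big)\le C\kappa\big(N_2(F)^2+N_4(F)^2+N_p(F)^2\big).$$
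The $N_q$ are $L^q$ norms on $\Omega\times S$, whence $N_4\le\max(N_2,N_p)$. Inserting this in \eqref{e:square} completes the induction.
\end{proof}

For $z\in\Z^2$ and $n\ge0$, define the {\bf jet space}
$$V_z^n:=\operatorname{span}\{\partial^\gamma f_i(z):|\gamma|\le n,\ i\le k\}.$$

\begin{Lem}\label{l:jets}
For all $n,z,z'$, one has $\rho(V_z^n,V_{z'}^n)\le C(n+1)(1+\|z-z'\|)^{-1/2}$, with $C$ absolute.
\end{Lem}

\begin{proof}
By independence of the components we may take $k=1$. Let $u_\theta=(\cos\theta,\sin\theta)$. The map $b(x)\mapsto e^{i\langle x,u_\theta\rangle}$ extends to an isometry from $\mathfrak H$ into $L^2(d\theta/2\pi)$. It sends each element of $V_z^n$ to a function $e^{i\langle z,u_\theta\rangle}P(\theta)$, where $P$ is a trigonometric polynomial of degree at most $n$. The covariance of two unit vectors is therefore
$$\int_0^{2\pi}e^{ir\cos(\theta-\theta_0)}g(\theta)\frac{d\theta}{2\pi},\qquad r=\|z-z'\|,$$
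where $g$ is a product of two such polynomials of unit norm. By the Cauchy--Schwarz inequality, $\sup|g|\le2n+1$ and $\int|g'|\,d\theta/2\pi\le2n$. By van der Corput's lemma, $|\int_0^te^{ir\cos(\theta-\theta_0)}d\theta|\le C(1+r)^{-1/2}$ for $0\le t\le2\pi$. An integration by parts concludes.
\end{proof}

\begin{Def}
Consider a family of even random variables $F$, each attached to a site $z\in\Z^2$. It is {\bf quasi-local} if for every $p\ge2$ there are $C,c>0$, common to the family, such that $\|F\|_p\le C$ and, for all $n\ge0$, the variable $F$ is within $Ce^{-cn}$ in $L^p(\Prob)$ of some $\sigma(V_z^n)$-measurable variable.
\end{Def}

In this case $F^{(n)}:=\E[F\mid\sigma(V_z^n)]$ is even, and $\|F-F^{(n)}\|_p\le2Ce^{-cn}$. For a finite set $S\subset\Z^2$, put
$$\kappa_m(S):=\max_{z\in S}\sum_{z'\in S}(1+\|z-z'\|)^{-m/2}.$$
Comparison with integrals gives
\begin{equation}\label{e:kappa}
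\kappa_2(S)\le C(\#S)^{1/2},\qquad\kappa_4(S)\le C\log(2+\diam S),\qquad\kappa_6(S)\le C.
\end{equation}
Moreover, $\kappa_2(S)\le C\log(2+\diam S)$ if every disc of radius $r\ge1$ contains at most $Cr$ points of $S$.

\begin{Prop}\label{p:sum}
Let the variables $F_z$, attached to the sites $z\in S$, belong to a given quasi-local family. For all $p\ge2$, $m\ge2$ and real numbers $a_z$,
$$\Big\|\sum_{z\in S}a_zF_z[{\ge}m]\Big\|_p\le C\Big(\kappa_m(S)\sum_{z\in S}a_z^2\Big)^{1/2}.$$
\end{Prop}

\begin{proof}
With $F_z^{(-1)}=0$, write $F_z=\sum_{n\ge0}(F_z^{(n)}-F_z^{(n-1)})$ in $L^p(\Prob)$. The $n$th term is $\sigma(V_z^n)$-measurable and has norm at most $Ce^{-cn}$. By Lemma \ref{l:jets}, Lemma \ref{l:meyer}-(a) applies to these terms with $\kappa=C(n+1)^m\kappa_m(S)$. The result follows since $\sum_n(n+1)^{m/2}e^{-cn}<\infty$.
\end{proof}

The next lemma is proved in Appendix \ref{a:local}.

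\begin{Lem}\label{l:local}
The following variables, attached to $z$, form a quasi-local family:
\begin{enumerate}
\item[\rm(a)] $\mu(K)$, for convex Borel sets $K\subset Q_z$;
\item[\rm(b)] $\int_{\partial K\cap Q_z}\langle{\bf v},{\rm n}_K\rangle\,d\mathcal H^1$, for convex bodies $K$ with outer normal ${\rm n}_K$;
\item[\rm(c)] $(1+\|f\|_{C^1(Q_z)})^4$.
\end{enumerate}
Moreover, the number of zeros of $b$ on a unit segment has finite moments of all orders.
\end{Lem}

\subsection{Proof of Theorem \ref{t:M}}

If $|K|=0$, then $\mu(K)=0$ almost surely. Otherwise we may assume that $K$ is a convex body. It meets at most $C(1+\diam K+|K|)$ cells. Proposition \ref{p:sum} with $m=4$ bounds
$$\mu(K)[{\ge}4]=\sum_z\mu(K\cap Q_z)[{\ge}4]$$
by the right-hand side of \eqref{e:M}.

By \eqref{e:chaos} and the divergence theorem, $\mu(K)[2]$ is the sum of the variables in Lemma \ref{l:local}-(b) over the set $S$ of sites whose cell meets $\partial K$. These variables are centered and even. The part of $\partial K$ inside a disc of radius $r$ lies on a closed convex curve of length at most $2\pi r$. Hence a disc of radius $r\ge1$ contains at most $Cr$ points of $S$, and $\kappa_2(S)\le C\log(2+\diam K)$. Proposition \ref{p:sum} with $m=2$ completes the proof of \eqref{e:M}. The last assertion follows by scaling.\qed

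\subsection{Proofs of Theorem \ref{t:B} and Theorem \ref{t:A}}

Fix $\beta\in(0,1]$ and $\DD=\DD(\beta,M)$. For $A\in\DD$, let $S_R(A)$ be the set of $z\in\Z^2$ at distance at most $3$ from $R\cdot\partial A$.

\subsubsection{Approximation by polygons}

\begin{Lem}\label{l:poly}
The following hold for every $A\in\DD$.
\begin{enumerate}
\item[\rm(a)] There are functions $\omega_j^A$, $j\ge0$, converging to $\one_A$ in $L^2([0,1]^2)$, with these properties. Almost everywhere, $\omega_0^A$ is a signed sum of at most $M$ indicators of triangles, and $\omega_{j+1}^A-\omega_j^A$ is a signed sum of at most $M2^j$ indicators of triangles whose areas add up to at most $C2^{-j(1+\beta)}$. All triangles lie in $[0,1]^2$.
\item[\rm(b)] The set $S_R(A)$ is covered by at most $MR^{1/(1+\beta)}$ parallelograms, whose numbers of lattice points add up to at most $CR$.
\end{enumerate}
\end{Lem}

\begin{proof}
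Fix a decomposition of $\partial A$ as in Definition \ref{d:class}. For each arc, cut $[a,a']$ into $2^j$ intervals $I_i$ of equal length $l\le2^{1-j}$. Let $g_j$ be the piecewise linear interpolant of $g$, and put $d_i=\sup_{I_i}|g-g_j|$. On $I_i$, the slope $g_j'$ is the mean of $g'$. Hence
\begin{equation}\label{e:heights}
\sum_id_i\le\sum_i\frac1l\int_{I_i}\int_{I_i}|g'(t)-g'(t')|\,dt\,dt'\le\frac2l\int_0^lMs^\beta ds\le C2^{-j\beta}.
\end{equation}

(a) The graphs of the $g_j$ form a closed polygon inscribed in the positively oriented curve $\partial A$. Let $\omega_j^A$ be its winding number. Joining one vertex to all the others decomposes $\omega_0^A$ as claimed. Passing from $j$ to $j+1$ replaces each chord by two chords. This adds plus or minus the indicator of a triangle of area at most $ld_i$.

Finally, $\one_A-\omega_j^A$ is the sum, over the arcs, of the winding numbers of the loops formed by the graphs of $g$ and $g_j$. Each of these is bounded by $1$ and vanishes outside the region between the two graphs. The area of that region tends to zero by \eqref{e:heights}.

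(b) Choose $j$ with $2^j\le R^{1/(1+\beta)}<2^{j+1}$. Let $\lambda_i$ be the affine function whose graph contains the $i$th chord dilated by $R$. Its slope is at most $1$ in absolute value. The $3$-neighbourhood of the corresponding dilated piece of arc lies in the parallelogram
$$\{(t,y):\operatorname{dist}(t,RI_i)\le3,\ |y-\lambda_i(t)|\le Rd_i+6\},$$
which contains at most $CR2^{-j}(1+Rd_i)$ lattice points. By \eqref{e:heights}, the sum over $i$ and over the arcs is at most $C(R+R^22^{-j(1+\beta)})\le CR$.
\end{proof}

For $v\in\mathcal T:=([0,1]^2)^3$, let $T_v$ be the triangle with vertices $v$. Fix
$$\frac1{2+\beta}<\alpha<\frac12,\qquad\tau:=(2+\beta)\alpha-1>0.$$

\begin{Lem}\label{l:chain}
Let $\zeta$ be either $W$, or a random signed measure on $[0,1]^2$ with bounded density. Assume that $\|\zeta(A)\|_p\le C_p|A|^{1/2}$ for all Borel sets $A$ and all $p\ge2$. Then, for a suitable version when $\zeta=W$, there is a random variable $\Theta(\zeta)$ which bounds the $\alpha$-H\"older norm of $v\mapsto\zeta(T_v)$ and satisfies
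\begin{equation}\label{e:chain}
\sup_{A\in\DD}|\zeta(A)|\le\Theta(\zeta),\qquad\sup_{A\in\DD}|\zeta(A)-\zeta(\omega_j^A)|\le2^{-j\tau}\Theta(\zeta)\quad(j\ge0).
\end{equation}
Here $\zeta(\omega_j^A)$ is the signed sum over triangles given by Lemma \ref{l:poly}. All moments of $\Theta(\zeta)$ are bounded in terms of $\alpha$, $\beta$, $M$ and the $C_p$.
\end{Lem}

\begin{proof}
Since $|T_v\triangle T_{v'}|\le C\|v-v'\|$, we have $\|\zeta(T_v)-\zeta(T_{v'})\|_p\le C\|v-v'\|^{1/2}$. By Kolmogorov's theorem, the $\alpha$-H\"older norm $H$ of $v\mapsto\zeta(T_v)$ has bounded moments of all orders.

Suppose that $|T|\le2^{-j}$. Rounding the vertices of $T$ to the grid $2^{-j}\Z^2$ gives a triangle of area at most $C2^{-j}$. Let $H_j$ be the maximum of $|\zeta|$ over all grid triangles with area at most $C2^{-j}$. There are at most $C2^{6j}$ of them, so $\|H_j\|_p\le C2^{6j/p-j/2}$. Also $|\zeta(T)|\le CH2^{-j\alpha}+H_j$. Hence, for every triangle $T$,
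$$|\zeta(T)|\le C\Theta_0|T|^\alpha,\qquad\Theta_0:=H+\sum_{j\ge0}2^{j\alpha}H_j.$$
Taking $p$ large shows that all moments of $\Theta_0$ are bounded.

By Lemma \ref{l:poly}-(a) and H\"older's inequality, $|\zeta(\omega_0^A)|\le C\Theta_0$ and
$$|\zeta(\omega_{j+1}^A)-\zeta(\omega_j^A)|\le C\Theta_0\,2^{j(1-\alpha)}\,2^{-j(1+\beta)\alpha}=C\Theta_02^{-j\tau}.$$
Thus $\zeta(\omega_j^A)$ converges uniformly in $A$. If $\zeta$ has a bounded density, the limit is $\zeta(A)$. If $\zeta=W$, the limit equals $W(A)$ almost surely for each $A$, and we take it as our version. This proves \eqref{e:chain} with $\Theta=C\Theta_0$.
\end{proof}

\subsubsection{The boundary layer}

Put $G_z:=\mu(Q_z)+(1+\|f\|_{C^1(Q_z)})^4$ and
$$\mathcal B_R:=\sup_{A\in\DD}\sum_{z\in S_R(A)}G_z.$$

\begin{Lem}\label{l:layer}
For every $p\ge1$, one has $\|\mathcal B_R\|_p\le CR$.
\end{Lem}

\begin{proof}
By Lemma \ref{l:local}, Proposition \ref{p:sum} with $m=2$, and \eqref{e:kappa}, every finite $S\subset\Z^2$ satisfies
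$$\Big\|\sum_{z\in S}\overline{G_z}\Big\|_q\le C_q(\#S)^{3/4},\qquad q\ge2.$$
Let $\mathcal S$ be the family of non-empty traces of parallelograms on $\Z^2\cap[-3,R+3]^2$. Half-planes cut at most $CN^2$ subsets out of $N$ points, so $\#\mathcal S\le CR^{16}$. Consequently,
$$U:=\max_{S\in\mathcal S}\,(\#S)^{-3/4}\Big|\sum_{z\in S}\overline{G_z}\Big|\qquad\text{satisfies}\qquad\|U\|_q\le C_qR^{16/q}.$$
Cover $S_R(A)$ by sets $S_i\in\mathcal S$ using Lemma \ref{l:poly}-(b). Since $G_z\ge0$, H\"older's inequality gives
$$\sum_{z\in S_R(A)}G_z\le C\sum_i\#S_i+U\sum_i(\#S_i)^{3/4}\le CR+CU\,R^{\frac1{4(1+\beta)}+\frac34}.$$
The last exponent is smaller than $1$, so it suffices to take $q$ large.
\end{proof}

\subsubsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{t:B}]
{\it Point 1.} For a Borel set $A\subset[0,1]^2$, put $a_z(A)=|RA\cap Q_z|\in[0,1]$, so that $\sum_za_z(A)^2\le R^2|A|$. Define two signed measures with bounded densities by
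$$\zeta_E(A):=\frac1{\sigma_R}\sum_za_z(A)\,\mu(Q_z)[4],\qquad\eta_E(A):=\frac1R\sum_za_z(A)\,\mu(Q_z)[{\ge}6].$$
Apply Proposition \ref{p:sum} with $m=4$ and $m=6$, together with \eqref{e:kappa} and the identity $\mu(Q_z)[4]=\mu(Q_z)[{\ge}4]-\mu(Q_z)[{\ge}6]$. It follows that both measures satisfy the hypothesis of Lemma \ref{l:chain}, uniformly in $E$.

Now let $A\in\DD$ and write $a_z=a_z(A)$. Let $\nu$ be any of the three measures $\overline\mu$, $\mu[2]$, $\mu[4]$. By \eqref{e:chaos}, the total variation of $\nu$ on $Q_z$ is at most $CG_z$; for $\mu[2]$ we use $\operatorname{div}(f_i\nabla f_i)=\|\nabla f_i\|^2-f_i^2$. The difference $\nu(RA\cap Q_z)-a_z\nu(Q_z)$ vanishes unless $Q_z$ meets $R\cdot\partial A$. Therefore
\begin{equation}\label{e:cells}
\Big|\nu(RA)-\sum_za_z\nu(Q_z)\Big|\le C\mathcal B_R.
\end{equation}
By the divergence theorem,
$$\sum_za_z\,\mu(Q_z)[2]=\sum_z\sum_{e\in\{e_1,e_2\}}(a_z-a_{z+e})\int_{\partial Q_z\cap\partial Q_{z+e}}\langle{\bf v},e\rangle\,d\mathcal H^1,$$
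where $e_1,e_2$ is the standard basis. Here $a_z=a_{z+e}$ unless $z\in S_R(A)$, and each integral is at most $CG_z$ in absolute value. So this sum is also at most $C\mathcal B_R$ in absolute value. Combining this with \eqref{e:cells} and \eqref{e:chain}, we obtain
\begin{equation}\label{e:reduction}
\sup_{A\in\DD}\Big(|Z_E[2](A)|+|Z_E[4](A)-\zeta_E(A)|+|Z_E[{\ge}6](A)|\Big)\le\frac{C}{\sigma_R}\big(\mathcal B_R+R\,\Theta(\eta_E)\big).
\end{equation}
By Lemmas \ref{l:chain} and \ref{l:layer}, the right-hand side has $L^p$ norm at most $C/\sqrt{\log E}$. Since $\sup_{\DD}|\zeta_E|\le\Theta(\zeta_E)$, Point 1 follows.

\smallskip
{\it Point 2.} Non-degenerate triangles belong to $\mathscr A\cap\DD$, while $\zeta_E$ and $W$ vanish on degenerate ones. By Theorem \ref{t:known} and \eqref{e:reduction}, the finite-dimensional distributions of $v\mapsto\zeta_E(T_v)$ converge to those of $v\mapsto W(T_v)$. The H\"older bound of Lemma \ref{l:chain} gives tightness. Hence
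\begin{equation}\label{e:triangles}
(\zeta_E(T_v))_{v\in\mathcal T}\longrightarrow(W(T_v))_{v\in\mathcal T}\quad\text{in distribution in }C(\mathcal T).
\end{equation}

For fixed $j$, the signed sums of Lemma \ref{l:poly} define a bounded linear map $\Pi_j:C(\mathcal T)\to\ell^\infty(\DD)$ such that $\Pi_j\zeta(A)=\zeta(\omega_j^A)$. By \eqref{e:chain}, $W$ is the almost sure limit of $\Pi_jW$ in $\ell^\infty(\DD)$. It is therefore Borel measurable and separably valued, hence tight.

Let $\Psi:\ell^\infty(\DD)\to\R$ be bounded and $1$-Lipschitz. By \eqref{e:chain} and \eqref{e:reduction}, both the outer and the inner expectation of $\Psi(Z_E)$ differ from $\E\Psi(W)$ by at most
$$\frac C{\sqrt{\log E}}+C2^{-j\tau}+\big|\E\Psi(\Pi_j\zeta_E)-\E\Psi(\Pi_jW)\big|.$$
Let $E\to\infty$, using \eqref{e:triangles}, and then $j\to\infty$. The portmanteau theorem \cite[Theorem 1.3.4]{VW96} gives Point 2.

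\smallskip
{\it Point 3.} A lower layer is a set $A\subset[0,1]^2$ that contains $[0,t_1]\times[0,t_2]$ whenever it contains ${\bf t}$. Dudley \cite{Du79} proved that $W$ has no bounded version on the class of lower layers. Finite unions of rectangles $[0,t_1]\times[0,t_2]$ with positive rational $t_1,t_2$ form a countable subclass that is dense in measure. By the zero-one law for Gaussian suprema, $W$ is almost surely unbounded on this subclass.

The boundary of such a union consists of two segments and a staircase. After a rotation by $\pi/4$, the staircase is the graph of a $1$-Lipschitz function. These polygons therefore lie in $\mathscr A\cap\DD(0,4)$. Point 3 follows by applying Theorem \ref{t:known} to larger and larger finite subfamilies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
All the fields involved vanish almost surely on the coordinate axes, and non-degenerate rectangles belong to $\DD(1,4)$. The moment bounds are thus special cases of Theorem \ref{t:B}.

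A rectangle is the union of two triangles. By \eqref{e:triangles}, the field ${\bf t}\mapsto\zeta_E([0,t_1]\times[0,t_2])$ converges in distribution to $\W$ in $C([0,1]^2)$. By \eqref{e:reduction}, its uniform distance from $X_E$ (for $k=1$) or $Y_E$ (for $k=2$) tends to zero in probability. The uniform distance dominates the Skorohod distance, so the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:H}}

Here $k=1$. We must now control strips much thinner than the wavelength. For these we use the following estimate, proved in Appendix \ref{a:thin}.

\begin{Lem}\label{l:thin}
For $\eps>0$ and $0<w<1$, the variable $F=\mu([0,w)\times[0,1))$ satisfies
$$\|F\|_2\le Cw^{1-\eps},\qquad\|F\|_4\le Cw^{3/4-\eps}.$$
\end{Lem}

Let $w$ range over the numbers $2^j\le R$, $j\in\Z$. Let $\mathcal I_w$ be the family of intervals $[iw,(i+1)w)$, $i\in\Z$, that meet $[0,R]$; there are at most $2R/w$ of them. Put
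$$U_w:=\max_{I\in\mathcal I_w}\ \max_{s\in\mathbb N,\ s\le R+1}\big|\overline\mu(I\times[0,s))\big|.$$

\begin{Lem}\label{l:strips}
For every $\eps>0$, one has $\E U_w\le C(R/w)^\eps\sqrt{Rw\log R}$.
\end{Lem}

\begin{proof}
Each $[0,s)$ is a disjoint union of dyadic intervals of distinct lengths $l\in\{1,2,4,\dots\}$, with $l\le2R$. Bounding maxima by $\ell^p$ sums and using stationarity, we get
\begin{equation}\label{e:dyadic}
\|U_w\|_p\le C\sum_l\Big(\frac{R^2}{wl}\Big)^{1/p}\big\|\overline\mu([0,w)\times[0,l))\big\|_p.
\end{equation}

\noindent\underline{\it Case (A): $w\ge1$.} By Theorem \ref{t:M}, the last norm is at most $C\sqrt{wl\log R}$. For $p>2$, the geometric sum is at most $C(R/w)^{1/p}\sqrt{Rw\log R}$. It suffices to take $p\ge1/\eps$.

\smallskip
\noindent\underline{\it Case (B): $w<1$.} Put $\lambda=R/w\ge R$, and let $p$ be a power of $2$. The variables $F_i=\mu([0,w)\times[i,i+1))$, attached to the sites $(0,i)$, are quasi-local. We can thus choose $n\le C\log\lambda$ so that $\|F_i-F_i^{(n)}\|_p\le1/\lambda$.

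By Lemma \ref{l:jets}, Lemma \ref{l:meyer}-(b) applies to $(F_i^{(n)})_{0\le i<l}$ with $\kappa=C(n+1)^2\log R\le C\log^3\lambda$. Conditional expectations are contractions, so
$$\big\|\overline\mu([0,w)\times[0,l))\big\|_p\le C\log^3\lambda\,\big(l^{1/2}\|F_0\|_2+l^{1/p}\|F_0\|_p\big)+2l/\lambda.$$
The sum in \eqref{e:dyadic} has at most $C\log\lambda$ terms. The contribution of $2l/\lambda$ can be absorbed, because $w\le C\|F_0\|_2$. Hence
$$\|U_w\|_p\le C\lambda^{1/p}\log^4\lambda\,\big(R^{1/2}\|F_0\|_2+R^{1/p}\|F_0\|_p\big).$$

If $Rw\ge1$, take $p\ge1/\eps$. Lemma \ref{l:thin} and the bound $\|F_0\|_p\le C$ give
$$\|U_w\|_p\le C\lambda^{3\eps}(R^{1/2}w+1)\le C\lambda^{3\eps}\sqrt{Rw}.$$
If $Rw<1$, take $p=4$. Both estimates of Lemma \ref{l:thin} give
$$\|U_w\|_4\le C\lambda^{2\eps}\big((Rw)^{3/4}+(Rw)^{1/2}\big)\le C\lambda^{2\eps}\sqrt{Rw}.$$
Since $\eps$ is arbitrary, the lemma follows.
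\end{proof}

\begin{proof}[Proof of Theorem \ref{t:H}]
Fix $\alpha<1/2$ and put $\Xi=\sum_ww^{-\alpha}(U_w+w)$. Lemma \ref{l:strips} with $\eps<1/2-\alpha$ gives
$$\E\,\Xi\le CR^{1-\alpha}\sqrt{\log R}.$$
Let $I\in\mathcal I_w$, $u\in[0,R]$ and $s=\lfloor u\rfloor$. Positivity of $\mu$ gives
$$0\le\mu(I\times[s,u])\le\mu(I\times[s,s+1))\le2U_w+c_1w,$$
and so $|\overline\mu(I\times[0,u])|\le3U_w+c_1w$. Since $\Xi<\infty$ almost surely, letting $w\to0$ shows that no vertical segment of $[0,R]^2$ carries mass.

An open interval $(x,x')\subset[0,R]$ is a disjoint union of dyadic intervals, with at most two of each length $w\le x'-x$. Therefore
$$\big|\overline\mu((x,x']\times[0,u])\big|\le C\sum_{w\le x'-x}(U_w+w)\le C(x'-x)^\alpha\,\Xi.$$
After rescaling, the $\alpha$-H\"older constant of $X_E$ in the first variable is at most $CR^\alpha\Xi/\sigma_R$, which has bounded expectation. The second variable is symmetric. This proves $\sup_E\E[X_E]_\alpha<\infty$ for every $\alpha<1/2$.

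For $\alpha<\alpha'<1/2$, the sets $\{g:g(0)=0,\ [g]_{\alpha'}\le C\}$ are compact in ${\bf C}^\alpha$. The laws of $X_E$ are thus tight in ${\bf C}^\alpha$, and Theorem \ref{t:known} identifies the limit. Finally, $[\W]_{1/2}=\infty$ almost surely, since $\W(\cdot,1)$ is a Brownian motion. Convergence of the finite-dimensional distributions then forces $[X_E]_{1/2}\to\infty$ in probability.
\end{proof}

\appendix

\section{Proof of Lemma \ref{l:local}}\label{a:local}

All the variables are even, and by stationarity we may take $z=0$. Let $\mathbb B$ be the disc of radius $3$ centered at $0$, and use operator norms for differentials. Let $P_n$ be the Taylor polynomial of $f$ of degree $n$ at $0$, which is $\sigma(V_0^n)$-measurable. Every $\partial^\gamma f_i(0)$ is Gaussian with variance at most $1$. Summing the Taylor series gives
\begin{equation}\label{e:taylor}
\big\|\,\|f-P_n\|_{C^2(\mathbb B)}\big\|_p\le C\sum_{j>n}\frac{j^26^j}{j!}\le Ce^{-2n}.
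\end{equation}
In particular, $\Lambda:=1+\|f\|_{C^2(\mathbb B)}$ has moments of all orders. For the variables (b) and (c), replace $f$ by $P_n$ and use \eqref{e:taylor} with H\"older's inequality. In (b), note that $\partial K\cap Q_0$ has length at most $4$.

We turn to (a). If $k=2$, put $g=f$, $g_n=P_n$ and $J=K$. If $k=1$, fix a line $\ell$, parametrized by arc length; let $g$ and $g_n$ be the restrictions of $b$ and $P_n$ to $\ell$, and put $J=K\cap\ell$. In both cases $g$ and $g_n$ map $\R^k$ to $\R^k$, and $J\subset\R^k$ is convex with diameter at most $2$.

Let $N$ be the number of zeros of $g$ in $J$, and $N_n$ the number of non-degenerate zeros of $g_n$ in $J$. By B\'ezout's theorem, $N_n\le n^k$. We claim that, uniformly in $K$ and $\ell$,
\begin{equation}\label{e:stable}
\Prob\{N\ne N_n\}\le Ce^{-3n/5}.
\end{equation}

Put $\delta=e^{-n}$ and $\Omega_n=\{\Lambda\le\delta^{-1/10},\ \|f-P_n\|_{C^1(\mathbb B)}\le\delta\}$. By \eqref{e:taylor} and Markov's inequality, $\Prob(\Omega_n^c)\le C\delta$. We estimate the probabilities of two exceptional events inside $\Omega_n$.

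\begin{itemize}
\item[(i)] {\it Some $x\in\partial J$ satisfies $\|g(x)\|\le\delta$.} Choose a $\delta$-net of $\partial J$ with at most $C\delta^{1-k}$ points. At one of these points, $\|g\|\le2\delta^{9/10}$. The probability is thus at most $C\delta^{1-k+9k/10}\le C\delta^{4/5}$.

\item[(ii)] {\it At some $x$ in the closure of $J$, both $\|g(x)\|$ and the least singular value of the Jacobian matrix $g'(x)$ are at most $\delta$.} Choose a $\delta$-net of the closure of $J$ with at most $C\delta^{-k}$ points. At one of these points, $\|g\|\le2\delta^{9/10}$ and $|\det g'|\le2\delta^{4/5}$. At a fixed point, $g$ and $g'$ are independent, and $\det g'$ has a bounded density (Gaussian for $k=1$, Laplace for $k=2$). The probability is thus at most $C\delta^{-k+9k/10+4/5}\le C\delta^{3/5}$.
\end{itemize}

On $\Omega_n$, outside (i) and (ii), consider the maps $g+t(g_n-g)$ for $t\in[0,1]$. None of them vanishes on $\partial J$, and all their zeros in the closure of $J$ are non-degenerate. By the implicit function theorem and compactness, their number of zeros in $J$ does not depend on $t$. Hence $N=N_n$, which proves \eqref{e:stable}.

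It follows that $\Prob\{N>n^k\}\le Ce^{-3n/5}$, so all moments of $N$ are uniformly bounded. This includes the last assertion of the lemma. Moreover,
$$\|N-N_n\|_p\le(\|N\|_{2p}+n^k)\,\Prob\{N\ne N_n\}^{1/(2p)}\le Ce^{-cn}.$$
For $k=2$ we have $N=\mu(K)$, and the proof is complete. For $k=1$, Crofton's formula gives $\mu(K)=\frac12\int N\,d\ell$, where the lines meeting $Q_0$ have finite total measure. By Minkowski's inequality, $\|\mu(K)\|_p\le C$, and the $\sigma(V_0^n)$-measurable variable $\frac12\int N_n\,d\ell$ is within $Ce^{-cn}$ of $\mu(K)$ in $L^p(\Prob)$.\qed

\section{Proof of Lemma \ref{l:thin}}\label{a:thin}

We may assume that $\eps<1$. Let $N'(x)$ and $N''(y)$ be the numbers of zeros of $b$ on $\{x\}\times[0,1]$ and $[0,1]\times\{y\}$, respectively. By Lemma \ref{l:local}, all their moments are bounded. Put $g(y)=b(0,y)$, and let $\Lambda$ be as in Appendix \ref{a:local}.

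The length of a curve is at most the sum of the lengths of its two coordinate projections, counted with multiplicity. If $b$ has a zero on $[0,w]\times\{y\}$, then $|g(y)|\le w\Lambda$. Hence
$$F\le\int_0^wN'(x)\,dx+\int_0^1N''(y)\,\one\{|g(y)|\le w\Lambda\}\,dy.$$
The probability that $N''(y)$ or $\Lambda$ exceeds $w^{-\eps}$ decays faster than any power of $w$. Therefore
\begin{equation}\label{e:sojourn}
\|F\|_p\le Cw+w^{-\eps}\|\Upsilon_{w^{1-\eps}}\|_p,\qquad\Upsilon_\delta:=|\{y\in[0,1]:|g(y)|\le\delta\}|.
\end{equation}

Let $r\in\{2,3\}$. The Gaussian vector of divided differences $(g[y_1],\dots,g[y_1,\dots,y_r])$ has a covariance matrix that is continuous on $[0,1]^r$. It is non-degenerate, even when points coincide. Indeed, a linear relation would give a non-trivial exponential polynomial vanishing on $[-1,1]$, the support of the spectral measure of $g$. By compactness, the density of this vector is uniformly bounded.

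Passing from values to divided differences is a triangular change of variables with determinant $\prod_{i<j}(y_j-y_i)^{-1}$. Since probabilities are at most $1$, for every $\theta\in(0,1)$ we get
$$\Prob\{|g(y_i)|\le\delta\text{ for }i\le r\}\le C\delta^{r\theta}\prod_{i<j}|y_j-y_i|^{-\theta}.$$
With $r=2$, this gives $\E\Upsilon_\delta^2\le C\delta^{2\theta}$.

For the fourth moment, order the four variables of integration as $y_1<y_2<y_3<y_4$ and discard the condition at $y_3$. Integration in $y_3$ contributes at most $y_4-y_1$. The case $r=3$ then gives
$$\E\Upsilon_\delta^4\le C\delta^{3\theta}\int_{0<y_1<y_2<y_4<1}\frac{(y_4-y_1)^{1-\theta}}{(y_2-y_1)^\theta(y_4-y_2)^\theta}\,dy_1dy_2dy_4\le C\delta^{3\theta}.$$
Insert these two bounds in \eqref{e:sojourn}. Since $\eps$ and $1-\theta$ can be taken arbitrarily small, the lemma follows.\qed

\end{document}
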